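\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{para}[lem]{}

\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\kk}{\overline{k}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}

\title{A short proof of the Blanc--Dubouloz theorem on huge automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc and Dubouloz found affine surfaces $S$ for which countably many algebraic subgroups of $\Aut(S)$ never suffice to generate all the others, and for which an uncountable free group survives when all algebraic subgroups are factored out. We give a short proof of their theorem, over every uncountable field. It uses completions of $S$ by three curves, between which birational maps are controlled by a count of $(-1)$-curves.
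\end{abstract}

\maketitle

\section*{Introduction}

The automorphism group of an affine surface can be infinite-dimensional and yet be built from a small supply of algebraic groups. The basic example is the plane: by the theorem of Jung and van der Kulk \cite{Jun,vdK}, its automorphism group is generated by the affine group and the groups of triangular automorphisms of degree at most $n$, $n\ge 2$. For an arbitrary affine surface $S$, let $\Aut(S)_{\alg}$ be the normal subgroup of $\Aut(S)$ generated by the algebraic subgroups. Blanc and Dubouloz \cite{BD} discovered that both this subgroup and the corresponding quotient can be far larger than the example of the plane suggests.

\begin{thm}[Blanc--Dubouloz]\label{main}
Let $k$ be an uncountable field. Let $P,Q\in k[w]$ each have at least two distinct roots in an algebraic closure $\kk$ of $k$, and assume that $P(0)\ne0$. Let $S=S_{P,Q}\subset\A^4_k$ be the surface with equations\footnote{In Theorem 1 of the arXiv version of \cite{BD}, the last factor is misprinted as $Q(y)$. We follow the body of that paper.}
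\begin{equation*}\tag{$*$}\label{eqS}
yu=xP(x),\qquad vx=uQ(u),\qquad yv=P(x)Q(u).
\end{equation*}
Then:
\begin{enumerate}
\item $\Aut(S)_{\alg}$ is not generated by countably many algebraic subgroups;
\item $\Aut(S)/\Aut(S)_{\alg}$ contains a free group of uncountable rank.
\end{enumerate}
\end{thm}

The field may have any characteristic and need not be perfect, and $S$ may be singular.

The proof in \cite{BD} belongs to the study of completions by chains of rational curves begun by Danilov and Gizatullin \cite{DG}. It uses chains with self-intersections $(0,-1,-a,-b)$, and relies on the theory developed in \cite{BD1}: birational maps between such completions factor into fibered modifications and reversions, shortest factorizations are unique, and $\Aut(S)$ maps onto the fundamental group of a graph of $\A^1$-fibrations. To this are added a structure theorem for algebraic subgroups and a case by case classification of the completions and of their reversions. The further examples of Kovalenko \cite{Kov} rest on the same factorization theorem. We know of no other proof of Theorem~\ref{main}.

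Our proof uses none of these results. The projection $(x,u)\colon S\to\A^2$ leads to a completion whose boundary has self-intersections $(-\deg Q,1,-\deg P)$. Since both ends are at most $-2$, a birational map between two such completions has a single base point, and two maps with different base points compose without cancellation. These two facts formally produce a homomorphism from $\Aut(S)$ to a free group, without any knowledge of generators of $\Aut(S)$. An algebraic subgroup has bounded image, hence trivial image. To evaluate the homomorphism we never have to resolve a particular map: it suffices to observe that the substitution $x\mapsto x+yR(y)$ preserves one boundary curve.

Several ideas come from earlier work. From \cite{BD} we keep the plan of mapping $\Aut(S)$ to a free group, the use of cycles of four translates of $(P,Q)$ as free generators, and the use of an equivariant completion to show that an algebraic subgroup involves few classes of completions. The base point argument in Lemma~\ref{tower} is that of Lamy's proof of Jung's theorem \cite{Lam}. It was extended to completions with irreducible boundary by Dubouloz and Lamy \cite{DL}, who also study compositions according to the position of the base points, as in Lemma~\ref{between}. Our completions acquire an irreducible boundary when their two end curves are contracted. Finally, Lemma~\ref{between} plays a role similar to that of the projection axioms of \cite{BBF}. We prove everything we need, apart from the classical facts recalled in \ref{facts} and \ref{bounded}.

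Section~1 constructs the homomorphism and treats algebraic subgroups. Section~2 describes the completions of $S_{P,Q}$ and some isomorphisms between these surfaces. Theorem~\ref{main} is deduced in Section~3.

\section{Models and their birational geometry}

In this section $S$ is a normal affine surface over an algebraically closed field.

\subsection{Completions and models}

A \emph{completion} of $S$ is an integral projective surface $X$ which contains $S$ as an open subset and is smooth at every point of the boundary $X\setminus S$. We say that $W$ \emph{dominates} $X$ if the identity of $S$ extends to a morphism $W\to X$, and we write $W=X$ if this is an isomorphism. A boundary curve is identified with its strict transforms, that is, with the valuation it defines on the function field of $S$. The group $\Aut(S)$ acts on completions: $gX$ is the surface $X$ with the embedding of $S$ precomposed with $g^{-1}$. Thus $g$ extends to an isomorphism $X\to gX$.

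\begin{para}\label{facts}
We use the following standard facts \cite[V.5]{Har}. They reduce to the case of smooth surfaces by resolving the singular points of $S$ in the same way in all completions.
\begin{enumerate}
\item[(i)] If $W$ dominates $X$, then $W\to X$ is a composition of blow-ups of boundary points.
\item[(ii)] Two completions $X,Y$ have a minimal common resolution $W(X,Y)$, dominated by every completion which dominates $X$ and $Y$. Among these, it is the only one on which no $(-1)$-curve is contracted both in $X$ and in $Y$.
\end{enumerate}
\end{para}

\begin{defn}
A \emph{model} of $S$ is a completion $X$ whose boundary is a chain of three smooth rational curves crossing transversally, such that the middle curve $L_X$ has self-intersection $1$ and the two end curves have self-intersection at most $-2$.
\end{defn}

\subsection{Birational maps between models}

We call \emph{tower} a sequence of point blow-ups in which each center after the first lies on the exceptional curve of the preceding blow-up.

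\begin{lem}\label{tower}
Let $X\neq Y$ be models. Then $W(X,Y)\to X$ is a tower of at least two blow-ups, and its last exceptional curve is $L_Y$. The centers which lie on $L_X$ are exactly the first two.
\end{lem}

\begin{proof}
Put $W=W(X,Y)$. A $(-1)$-curve contracted by $W\to X$ is not contracted in $Y$. Its image in $Y$ is a boundary curve of self-intersection at least $-1$, so it is $L_Y$. Hence, if $W\ne X$, the morphism $W\to X$ has only one exceptional $(-1)$-curve, and is therefore a tower ending with $L_Y$. In that case $L_Y$ has self-intersection $-1$ on $W$ and $1$ on $Y$, so $W\ne Y$. The same holds with $X$ and $Y$ exchanged. As $X\ne Y$, we conclude that $W$ differs from both, and that $L_X$ is a $(-1)$-curve on $W$. So exactly two centers lie on $L_X$, and in a tower these must be the first two.
\end{proof}

In particular $L_Y$ is not a curve of $X$, so a model $Y$ is determined by $L_Y$. We denote by
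\[
z_X(Y)\in L_X\subset X
\]
the first center of the tower, and by $\ell(X,Y)$ the number of its blow-ups. Since $W(X,Y)$ has $\ell(X,Y)+3$ boundary curves, $\ell$ is symmetric. We put $\ell(X,X)=0$.

\begin{defn}
A model $Y$ lies \emph{between} the models $X$ and $Z$ if it differs from both and $z_Y(X)\ne z_Y(Z)$. We write $I(X,Z)$ for the set consisting of $X$, $Z$ and the models between them. Two distinct models are \emph{adjacent} if no model lies between them.
\end{defn}

If a model $T$ belongs neither to $I(X,Y)$ nor to $I(Y,Z)$, then $z_T(X)=z_T(Y)=z_T(Z)$. Hence
\begin{equation}\label{triangle}
I(X,Z)\subset I(X,Y)\cup I(Y,Z)\qquad\text{for all models }X,Y,Z.
\end{equation}

\begin{lem}\label{between}
If $Y$ lies between $X$ and $Z$, then $X\ne Z$, and $W(X,Z)$ is obtained from $Y$ by performing both towers $W(Y,X)\to Y$ and $W(Y,Z)\to Y$. Consequently
\[
\ell(X,Z)=\ell(X,Y)+\ell(Y,Z),\qquad z_X(Z)=z_X(Y),\qquad z_Z(X)=z_Z(Y).
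\]
\end{lem}

\begin{proof}
The two towers lie over different points of $Y$, so $X\ne Z$. Performing both gives a completion $W$ which dominates $X$ and $Z$. On $W$, the curve $L_Y$ has self-intersection $-3$. The end curves of $Y$, and all exceptional curves but the last of each tower, have self-intersection at most $-2$. So the only $(-1)$-curves in the boundary are $L_X$ and $L_Z$, and $W=W(X,Z)$ by \ref{facts}(ii). The first equality follows by counting boundary curves. The second holds because the tower $W\to X$ factors through $W(X,Y)\to X$, and the third is symmetric to it.
\end{proof}

\begin{lem}\label{common}
If two distinct models $X$ and $Z$ have a boundary curve $C$ in common, then they are adjacent, $z_X(Z)=C\cap L_X$ and $z_Z(X)=C\cap L_Z$.
\end{lem}

\begin{proof}
By Lemma~\ref{tower}, $C$ is an end curve of both models. The first blow-up of the tower $W(X,Z)\to X$ either has its center off $C$ or separates $C$ from $L_X$. In both cases the second center is off $C$. As $L_Z$ lies over this second center, it is disjoint from $C$ on $W(X,Z)$. The point $C\cap L_Z$ of $Z$ must therefore be blown up by $W(X,Z)\to Z$, so it is $z_Z(X)$. By symmetry $z_X(Z)=C\cap L_X$.

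Suppose that $Y$ lies between $X$ and $Z$. By Lemma~\ref{between}, a curve contracted by $W(X,Z)\to Y$ is contracted in $W(Y,X)$ or in $W(Y,Z)$, hence in $X$ or in $Z$. So $C$ is also a curve of $Y$. The first part of the proof now gives $z_Y(X)=C\cap L_Y=z_Y(Z)$, a contradiction.
\end{proof}

\subsection{Paths of models and the associated homomorphism}

Let $\Phi$ be the free group on the set of $\Aut(S)$-orbits of pairs $(X,z)$, where $X$ is a model and $z\in L_X$. We denote the orbit of $(X,z)$ by $\langle X,z\rangle$. For adjacent models $X,Y$ we put
\[
c(X,Y)=\langle X,z_X(Y)\rangle\,\langle Y,z_Y(X)\rangle^{-1}\in\Phi .
\]
A \emph{path} of length $n$ is a sequence of models $X_0,\dots,X_n$ in which consecutive terms are adjacent. Its \emph{value} is $c(X_0,X_1)\cdots c(X_{n-1},X_n)$.

\begin{prop}\label{paths}
Any two models $X,Z$ are joined by a path of length at most $\ell(X,Z)$, and all paths from $X$ to $Z$ have the same value.
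\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{between} by induction on $\ell(X,Z)$. Since $c(Y,X)=c(X,Y)^{-1}$, it remains to show that a closed path $X_0,\dots,X_n=X_0$ with $n>0$ can be shortened without changing its value.

Suppose that $X_i$ lies between $X_{i-1}$ and $X_{i+1}$ for all $0<i<n$. We claim that $X_i\ne X_0$ and $z_{X_i}(X_0)=z_{X_i}(X_{i-1})$ for $1\le i\le n$. This is clear for $i=1$. If it holds for some $i<n$, then $X_i$ lies between $X_0$ and $X_{i+1}$, and Lemma~\ref{between} gives it for $i+1$. For $i=n$ the claim contradicts $X_n=X_0$.

So the path has three consecutive terms $X,Y,Z$ with $z_Y(X)=z_Y(Z)$. If $X=Z$, we delete $Y$ and $Z$. Otherwise $X$ and $Z$ are adjacent by \eqref{triangle}. As $X$ is not between $Y$ and $Z$, we have $z_X(Y)=z_X(Z)$, and likewise $z_Z(Y)=z_Z(X)$. Thus $c(X,Y)c(Y,Z)=c(X,Z)$, and we delete $Y$.
\end{proof}

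\begin{para}\label{phi}
We write $c(X,Z)$ for this common value. By construction $c(X,Y)c(Y,Z)=c(X,Z)$ and $c(gX,gZ)=c(X,Z)$ for all $g\in\Aut(S)$. Hence the choice of a model $X$ gives a homomorphism
\[
\varphi\colon\Aut(S)\to\Phi,\qquad \varphi(g)=c(X,gX).
\]
The word length of $\varphi(g)$ is at most $2\ell(X,gX)$.
\end{para}

\subsection{Algebraic subgroups}

\begin{para}\label{bounded}
We call a subgroup $H\subset\Aut(S)$ \emph{bounded} if it stabilizes a finite-dimensional subspace which generates the coordinate ring of $S$. An algebraic group acts locally finitely on this ring, so every subgroup of an algebraic subgroup is bounded.

A bounded subgroup $H$ fixes a completion. Indeed, there is a closed embedding $S\subset\A^n$ for which $H$ acts linearly. Take the closure of $S$ in $\p^n$, normalize it, and take the minimal resolution of the singular points outside $S$. The minimal resolution of a normal surface singularity exists and is unique in every characteristic \cite{Lip1,Lip2}, so the elements of $H$ lift at each step.
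\end{para}

\begin{prop}\label{algebraic}
Let $X$ be a model and let $H\subset\Aut(S)$ be a bounded subgroup. Then:
\begin{enumerate}
\item there is a finite set $\Sigma$ of models such that $I(X,hX)\subset\Sigma\cup h\Sigma$ for all $h\in H$;
\item $\varphi(H)=\{1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be a completion fixed by $H$, let $W=W(X,V)$, and let $r$ be the number of boundary curves of $W$. The set $\Sigma$ of models $Y$ such that $L_Y$ is a curve of $W$ has at most $r$ elements.

For $h\in H$, both $W$ and $hW$ dominate $V$. Blow up all the points of $V$, infinitely near ones included, which are blown up in $W$ or in $hW$. The resulting completion dominates $X$ and $hX$, and each of its boundary curves is a curve of $W$ or of $hW$. The latter is then also true of $W(X,hX)$. By Lemma~\ref{between}, $W(X,hX)$ dominates every $Y\in I(X,hX)$, which gives (1).

We also obtain $\ell(X,hX)\le 2r$, so all elements of the group $\varphi(H)$ have word length at most $4r$. The powers of a nontrivial element of a free group have unbounded length, whence (2).
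\end{proof}

\section{The surfaces $S_{P,Q}$ and their models}

\subsection{Construction of models}
In this subsection we work over $\kk$.

\begin{para}\label{charts}
Let $P,Q$ be nonconstant polynomials with $P(0)\ne0$. The scheme $S_{P,Q}$ defined by \eqref{eqS} is covered by two open subsets.
\begin{enumerate}
\item[(a)] Where $x\ne0$, we eliminate $v$ and obtain the open subset $x\neq 0$ of the surface $yu=xP(x)$ in $\A^3$.
\item[(b)] Where $P(x)\ne0$, we put $t=y/P(x)$. Then $x=tu$, and we obtain the open subset $P(tu)\ne0$ of the surface $tv=Q(u)$ in $\A^3$.
\end{enumerate}
Both hypersurfaces are integral and have finitely many singular points, and the two open subsets meet. So $S_{P,Q}$ is an integral normal surface. Its function field is $\kk(x,y)=\kk(x,u)$.
\end{para}

We call $(P,Q)$ \emph{admissible} if $\deg P,\deg Q\ge2$ and $P(0)Q(0)\ne0$. For such a pair, consider $\p^2\supset\A^2=\mathrm{Spec}\,\kk[x,u]$, and let $X_{P,Q}\to\p^2$ be the blow-up of the three disjoint finite subschemes with ideals
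\[
(x,u),\qquad (u,P(x)),\qquad (x,Q(u)).
\]
Let $L$, $M$, $N$ be the strict transforms of the line at infinity, the line $x=0$ and the line $u=0$.

\begin{lem}\label{model}
The projection $(x,u)\colon S_{P,Q}\to\A^2$ lifts to an isomorphism onto $X_{P,Q}\setminus(M\cup L\cup N)$. This makes $X_{P,Q}$ a model of $S_{P,Q}$, with $M^2=-\deg Q$, $L^2=1$ and $N^2=-\deg P$.
\end{lem}

\begin{proof}
The open sets $x\ne0$, $u\ne0$ and $P(x)Q(u)\ne0$ cover $\A^2$. Over the first, $X_{P,Q}$ is given in $\A^2\times\p^1$ by $y_1u=y_0\,xP(x)$. It is smooth along $N=\{y_0=0\}$, and the complement of $N$ is the chart \ref{charts}(a). The second open set is symmetric to the first. Over the third, $X_{P,Q}$ is the blow-up of the origin, and the complement of $M\cup N$ has coordinates $(t,u)$ with $x=tu$ and $t\ne0$. This is the part $Q(u)\ne0$ of the chart \ref{charts}(b). These identifications commute with the birational projections to $\A^2$, so they glue.

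The curves $M$ and $N$ are separated by the blow-up of the origin, and nothing is blown up on $L$. The centers on the line $u=0$ form the divisor $xP(x)=0$ of this line, so $N^2=1-(1+\deg P)$. Likewise $M^2=-\deg Q$.
\end{proof}

\begin{para}\label{letters}
Let $f\colon S\to S_{P,Q}$ be an isomorphism, with $(P,Q)$ admissible. It turns $X_{P,Q}$ into a model $X_f$ of $S$, and $gX_f=X_{fg^{-1}}$ for $g\in\Aut(S)$. So the generator
\[
[P,Q]=\langle X_f,M\cap L\rangle
\]
of $\Phi$ does not depend on $f$. The \emph{exchange} $(x,y,u,v)\mapsto(u,v,x,y)$ is an isomorphism $S_{P,Q}\to S_{Q,P}$. It extends to an isomorphism $X_{P,Q}\to X_{Q,P}$ which swaps $M$ and $N$. Hence $\langle X_f,N\cap L\rangle=[Q,P]$.
\end{para}

For polynomials $U,V$, we write $U\sim V$ if multiplication by some element of $\kk^{*}$ maps the set of roots of $U$ onto that of $V$. We put $V_a(w)=V(w+a)$.

\begin{lem}\label{distinct}
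\leavevmode
\begin{enumerate}
\item If $[P,Q]=[U,V]$, then $P\sim U$ and $Q\sim V$.
\item If $V$ has at least two distinct roots, then for each $U$ there are only finitely many $a$ with $U\sim V_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There is an isomorphism $X_{P,Q}\to X_{U,V}$ which respects each of $L$, $M$ and $N$. The morphisms to $\p^2$ are given by the complete linear systems $|L|$, so it descends to an automorphism of $\p^2$ preserving each of the three lines. This automorphism has the form $(x,u)\mapsto(\alpha x,\beta u)$, and it matches the points blown up.

(2) If $U\sim V_a$, some affine bijection $w\mapsto\alpha w+a$ maps the roots of $U$ onto those of $V$. There are finitely many such maps, since each is determined by the preimages of two roots of $V$.
\end{proof}

\subsection{Shears}

The effect of a triangular substitution on the pair $(P,Q)$ is found in \cite[\S2.2]{BD} by following blow-ups. It can also be read from the equations.

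\begin{lem}\label{shear}
Let $P,Q\in k[w]$ be nonconstant with $P(0)\ne0$. Let $R\in k[w]$ and $a=-P(0)R(0)$. The substitution $(x,y)\mapsto(x+yR(y),y)$ defines an isomorphism $\sigma_R\colon S_{P,Q}\to S_{P,Q_a}$ over $k$. The maps $\sigma_{sw}$, $s\in k$, come from an action of $\mathbb{G}_a$ on $S_{P,Q}$.
\end{lem}

\begin{proof}
Let $\mathcal O$ be the coordinate ring of $S_{P,Q}$. In its field of fractions, put
\[
\tilde x=x+yR(y),\qquad \tilde u=\tilde xP(\tilde x)/y,\qquad \tilde v=P(\tilde x)Q(\tilde u+a)/y .
\]
Then $(\tilde x,y,\tilde u,\tilde v)$ satisfies the equations of $S_{P,Q_a}$. We have $\tilde xP(\tilde x)-xP(x)=yR(y)\Delta$, where $\Delta\in k[x,y]$ has constant term $P(0)$. Hence $\tilde u=u+R(y)\Delta$ lies in $\mathcal O$, and $\tilde u+a\equiv u$ modulo $(x,y)$. Since $xP(x)\in y\mathcal O$, it follows that
\[
P(\tilde x)Q(\tilde u+a)\equiv P(x)Q(\tilde u+a)\equiv P(x)Q(u)\equiv0 \pmod{y\mathcal O}.
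\]
So $\tilde v\in\mathcal O$, and $\sigma_R$ is a morphism. As $x$ and $y$ generate the function field, composing such morphisms adds the polynomials $R$. In particular $\sigma_{-R}$ is inverse to $\sigma_R$. For the last assertion, apply the same computation in $\mathcal O[s]$ to $R=sw$, for which $a=0$.
\end{proof}

We call $\sigma_R$ an \emph{$x$-shear}. If $Q(0)\ne0$, conjugating by the exchange gives the \emph{$u$-shears} $\sigma'_R\colon S_{P,Q}\to S_{P_a,Q}$, where now $a=-Q(0)R(0)$. In both cases every $a\in k^*$ is obtained from a nonzero constant $R$.

\begin{prop}\label{value}
Let $f\colon S\to S_{P,Q}$ be an isomorphism and let $R\ne0$. Let $f'$ be $\sigma_Rf$ or $\sigma'_Rf$, and assume that the pairs at the source and at the target of the shear are admissible. Then $X_f$ and $X_{f'}$ are adjacent models over $\kk$, and:
\begin{enumerate}
\item for $f'=\sigma_Rf$, we have $z_{X_f}(X_{f'})=M\cap L$ and $c(X_f,X_{f'})=[P,Q]\,[P,Q_a]^{-1}$;
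\item for $f'=\sigma'_Rf$, we have $z_{X_f}(X_{f'})=N\cap L$ and $c(X_f,X_{f'})=[Q,P]\,[Q,P_a]^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry it suffices to treat (1). We view $x,y,u$ as functions on $S$ through $f$. Along the middle curve of $X_f$, the functions $x$ and $u$ have simple poles, so $y=xP(x)/u$ has a pole of order $\deg P\ge2$. Thus $x+yR(y)$ has a multiple pole there. It has a simple pole along the middle curve of $X_{f'}$, so $X_f\ne X_{f'}$.

Along the curve $M$ of $X_f$, the function $x$ vanishes to order one, and $y/x=P(x)/u$ restricts to the nonconstant function $P(0)/u$. So the order along $M$ of a polynomial in $x$ and $y$ is its multiplicity at $(0,0)$. This multiplicity is the same in the coordinates $(x+yR(y),y)$. Hence the curves $M$ of $X_f$ and of $X_{f'}$ define the same valuation, and Lemma~\ref{common} gives the result.
\end{proof}

\section{The automorphism group of $S_{P,Q}$}

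Let $k$, $P$, $Q$ and $S=S_{P,Q}$ be as in Theorem~\ref{main}. We apply Section~1 to $S_{\kk}$ and view $\Aut(S)$ inside $\Aut(S_{\kk})$. Every algebraic subgroup of $\Aut(S)$ is then bounded.

By Lemma~\ref{shear} we may replace $Q$ by any $Q_b$, $b\in k$. By Lemma~\ref{distinct}(2) we may thus assume that $Q(0)\ne0$ and $Q\not\sim P$. The same lemma shows that all but finitely many $a\in k$ satisfy
\begin{equation}\label{generic}
P(a)Q(a)\ne0,\qquad P_a\not\sim P,\qquad Q_a\not\sim P,\qquad Q_a\not\sim Q,
\end{equation}
and that the equivalence relation $Q_a\sim Q_b$ on $k$ has finite classes. We can therefore fix an uncountable set $A\subset k^*$ of elements satisfying \eqref{generic}, such that $Q_a\not\sim Q_b$ for distinct $a,b\in A$. By Lemma~\ref{distinct}(1), the generators $[P,Q_a]$, $a\in A$, of $\Phi$ are pairwise distinct. We use the model $X=X_{\mathrm{id}}$ to define $\varphi$.

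\subsection{The quotient by the algebraic subgroups}

\begin{prop}\label{free}
The free group $F(A)$ with basis $(e_a)_{a\in A}$ is a retract of $\Aut(S)/\Aut(S)_{\alg}$. In particular, it embeds in this group.
\end{prop}

\begin{proof}
For $a\in A$, let $\zeta_a\in\Aut(S)$ be the composition
\[
S_{P,Q}\longrightarrow S_{P,Q_a}\longrightarrow S_{P_a,Q_a}\longrightarrow S_{P_a,Q}\longrightarrow S_{P,Q}
\]
of an $x$-shear, a $u$-shear, an $x$-shear and a $u$-shear, each with constant $R$. The four pairs are admissible, and $X_{\zeta_a}=\zeta_a^{-1}X$. Proposition~\ref{value} gives
\[
\varphi(\zeta_a^{-1})=[P,Q]\,[P,Q_a]^{-1}\cdot[Q_a,P]\,[Q_a,P_a]^{-1}\cdot[P_a,Q_a]\,[P_a,Q]^{-1}\cdot[Q,P_a]\,[Q,P]^{-1}.
\]
Define $\psi\colon\Phi\to F(A)$ by sending $[P,Q_b]$ to $e_b$ for $b\in A$, and all other generators to $1$. By Lemma~\ref{distinct}(1), $\psi$ kills the first letter above, because $Q\not\sim Q_b$ for all $b\in A$. It kills the last six, because none of $Q_a$, $P_a$, $Q$ is equivalent to $P$. So $\psi\varphi(\zeta_a)=e_a$.

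By Proposition~\ref{algebraic}(2), $\psi\varphi$ induces a homomorphism $\Aut(S)/\Aut(S)_{\alg}\to F(A)$. It is a left inverse of the homomorphism which sends $e_a$ to the class of $\zeta_a$.
\end{proof}

\subsection{The group generated by the algebraic subgroups}

\begin{prop}\label{countable}
For every countable family $(H_i)$ of algebraic subgroups of $\Aut(S)$, some element of a $\mathbb{G}_a$-subgroup of $\Aut(S)$ lies outside the group generated by the $H_i$.
\end{prop}

\begin{proof}
By Proposition~\ref{algebraic}(1), there is a countable union $\mathcal T$ of $\Aut(S_{\kk})$-orbits of models, with $X\in\mathcal T$, such that every $H_i$ is contained in
\[
G=\{g\in\Aut(S)\mid I(X,gX)\subset\mathcal T\}.
\]
This set is a group, since $I(X,g^{-1}X)=g^{-1}I(X,gX)$ and, by \eqref{triangle}, $I(X,ghX)\subset I(X,gX)\cup g\,I(X,hX)$.

The boundary of a model has only two double points, so each orbit of models accounts for at most two of the generators $[P,Q_a]$. As $A$ is uncountable, there are $a\in A$ and an $x$-shear $f\colon S\to S_{P,Q_a}$ such that $Y=X_f$ does not belong to $\mathcal T$. Let $\tau=f^{-1}\sigma'_wf$, where $\sigma'_w$ is the automorphism of $S_{P,Q_a}$ given by $(u,v)\mapsto(u+v^2,v)$. By Lemma~\ref{shear}, $\tau$ lies in a $\mathbb{G}_a$-subgroup of $\Aut(S)$.

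The model $X$ is obtained from $Y$ by the $x$-shear $f^{-1}$, and $\tau^{\pm1}Y$ by the $u$-shear $\sigma'_{\mp w}$. So Proposition~\ref{value} gives, on $Y$,
\[
z_Y(X)=M\cap L,\qquad z_Y(\tau Y)=z_Y(\tau^{-1}Y)=N\cap L .
\]
Thus $Y$ lies between $\tau^{-1}Y$ and $X$, and so $\tau Y$ lies between $Y$ and $\tau X$. By Lemma~\ref{between}, we have $Y\ne\tau X$ and $z_Y(\tau X)=z_Y(\tau Y)\ne z_Y(X)$. Hence $Y\in I(X,\tau X)$, and $\tau\notin G$.
\end{proof}

Propositions~\ref{countable} and~\ref{free} give assertions (1) and (2) of Theorem~\ref{main} respectively.

\begin{thebibliography}{99}

\bibitem{BBF}
M. Bestvina, K. Bromberg, K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}. Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 122} (2015), 1--64.

\bibitem{BD1}
J. Blanc, A. Dubouloz, \emph{Automorphisms of $\A^1$-fibered affine surfaces}. Trans. Amer. Math. Soc. {\bf 363} (2011), 5887--5924.

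\bibitem{BD}
J. Blanc, A. Dubouloz, \emph{Affine surfaces with a huge group of automorphisms}. Int. Math. Res. Not. {\bf 2015}, no. 2, 422--459; arXiv:1302.3813.

\bibitem{DG}
V. I. Danilov, M. H. Gizatullin, \emph{Automorphisms of affine surfaces. I, II}. Izv. Akad. Nauk SSSR Ser. Mat. {\bf 39} (1975), 523--565; {\bf 41} (1977), 54--103.

\bibitem{DL}
A. Dubouloz, S. Lamy, \emph{Automorphisms of open surfaces with irreducible boundary}. Osaka J. Math. {\bf 52} (2015), 747--791. See also \emph{Variations on log Sarkisov program for surfaces}, arXiv:0802.2441.

\bibitem{Har}
R. Hartshorne, \emph{Algebraic Geometry}. Graduate Texts in Mathematics {\bf 52}, Springer, 1977.

\bibitem{Jun}
H. W. E. Jung, \emph{\"Uber ganze birationale Transformationen der Ebene}. J. Reine Angew. Math. {\bf 184} (1942), 161--174.

\bibitem{Kov}
S. Kovalenko, \emph{Smooth non-homogeneous Gizatullin surfaces}. arXiv:1311.3823.

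\bibitem{vdK}
W. van der Kulk, \emph{On polynomial rings in two variables}. Nieuw Arch. Wiskunde (3) {\bf 1} (1953), 33--41.

\bibitem{Lam}
S. Lamy, \emph{Une preuve g\'eom\'etrique du th\'eor\`eme de Jung}. Enseign. Math. {\bf 48} (2002), 291--315.

\bibitem{Lip1}
J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}. Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 36} (1969), 195--279.

\bibitem{Lip2}
J. Lipman, \emph{Desingularization of two-dimensional schemes}. Ann. of Math. (2) {\bf 107} (1978), 151--207.

\end{thebibliography}

\end{document}
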